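# Flatness of the Hitchin map for real groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the simple real Lie groups whose Hitchin map is flat on the stack of semistable Higgs bundles, over any curve of genus $\ge 2$.

*Keywords:* Higgs bundles, real forms, nilpotent cone, optimal filtrations, $\mathfrak{sl}_2$-triples.

## Introduction

Let $X$ be a smooth projective complex curve of genus $g\ge2$. When $G$ is a complex semisimple group, the Hitchin map on the stack of $G$-Higgs bundles over $X$ is flat. This follows from the computation of the dimension of its zero fiber, the nilpotent cone, due to Laumon [La] in type A and to Faltings [Fa] and Ginzburg [Gi] in general. These proofs show that the cone is isotropic for a symplectic form.

Higgs bundles and the Hitchin map also exist for real groups, and much is known about the general fibers. Hitchin and Schaposnik [HS] describe them for three families of quaternionic matrix groups, and Baraglia and Schaposnik [BS] for orthogonal groups. García-Prada, Peón-Nieto and Ramanan construct a section in [GPR], and the locus of regular Higgs fields is studied in [GP, HM].

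The nilpotent cone is less well understood, as the symplectic form is no longer available. For a split group it is visibly too large, as one already sees for $SL_2(\mathbb R)$ in [Hi]. To our knowledge, the real groups to which the theorem of Laumon, Faltings and Ginzburg extends have not been determined.

We determine them here. Theorem 3.1 states that, for a noncompact simple group, the Hitchin map on the semistable stack is flat exactly when the group is locally isomorphic to a complex group or to one of
$$SU^*(2n),\quad Sp(p,q),\quad SO(n,1)\ (n\ge3),\quad E_{6(-26)},\quad F_{4(-20)},\quad SU(p,q)\ (q\ge 5p-2).$$
The list does not depend on the curve. For these groups the Hitchin map of the coarse moduli space is flat as well. The converse is asserted only for the stack.

The main step is Theorem 2.3. For every real semisimple group, it gives the dimension of the nilpotent cone up to an error independent of $g$, in terms of graded $\mathfrak{sl}_2$-triples. Its proof uses filtrations with semistable graded object, as in Simpson [Si], and the instability theory of Kempf [Ke] and Ramanan–Ramanathan [RR]. We bound degrees by means of relative invariants, an idea used for the Toledo character by Biquard, Collier, García-Prada and Toledo [BCGT].

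## 1. Recollection on real groups and Higgs bundles

### 1.1. Symmetric pairs

Let $G$ be the identity component of a real form of a connected complex semisimple group. We write $\mathfrak g=\mathfrak h\oplus\mathfrak m$ for the complexified Cartan decomposition, $\theta$ for the corresponding involution, and $H$ for the complexification of a maximal compact subgroup. The Killing form $\kappa$ of $\mathfrak g$ is positive definite on the rational cocharacters of a torus of $H$, and we put $|s|^2=\kappa(s,s)$.

Let $\mathfrak a\subset\mathfrak m$ be a Cartan subspace, with Weyl group $W_{\mathfrak a}$. The ring $\mathbb C[\mathfrak m]^H\simeq\mathbb C[\mathfrak a]^{W_{\mathfrak a}}$ is polynomial, with homogeneous generators of degrees $d_i\ge2$ (see [KR]). We set
$$b(G)=\sum_i(2d_i-1).$$

We use the Jacobson–Morozov theorem in its graded form. Over a field of characteristic zero, a homogeneous nilpotent element $e$ of a semisimple Lie algebra graded by an abelian group belongs to an $\mathfrak{sl}_2$-triple $(e,h,f)$, with $h$ of degree zero and $f$ of degree opposite to that of $e$. The zero triple is allowed.

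### 1.2. Filtrations and semistability

Let $L\subseteq H$ be a Levi subgroup and $E$ an $L$-bundle on $X$. A *filtration* of $E$ is a rational cocharacter $s$ of $L$, together with a reduction of $E$ to the parabolic subgroup $P_s$ with Lie algebra $\mathfrak l^{s\ge0}$. The bundle $E$ is trivial over the field $\mathbb C(X)$, and every cocharacter defined over this field extends to a filtration.

A filtration defines subbundles $E(U^{s\ge w})\subseteq E(U)$ for every representation $U$. Its *degree* is
$$\deg s=\sum_w w\,\deg\operatorname{gr}_wE(\mathfrak g).$$
This is the degree attached to the rational character $\kappa(s,-)$ of $P_s$.

The reduction induces a *graded bundle*, whose structure group is the centralizer of $s$. If $t$ is a filtration of the graded bundle and $\varepsilon>0$ is a small rational number, then $s+\varepsilon t$ is a filtration of $E$ of degree $\deg s+\varepsilon\deg t$.

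Let $K$ be the canonical bundle of $X$. A *$G$-Higgs bundle* is an $H$-bundle $E$ with a section $\varphi$ of $E(\mathfrak m)\otimes K$. It is *semistable* if $\deg s\le0$ for every filtration such that $\varphi$ lies in $E(\mathfrak m^{s\ge0})\otimes K$ (see [GGM]). This is an open condition, and we denote by $\mathbf M$ the stack of semistable objects.

Deformations are governed by the complex $E(\mathfrak h)\to E(\mathfrak m)\otimes K$ (see [BR, GGM]). Locally, $\mathbf M$ is the zero locus of a section of a vector bundle on a smooth stack, with expected dimension $(g-1)\dim\mathfrak g$.

### 1.3. The Hitchin map

Evaluating invariant polynomials on $\varphi$ gives the Hitchin map
$$\pi\colon\mathbf M\longrightarrow\mathcal A=\bigoplus_iH^0(X,K^{d_i}),\qquad \dim\mathcal A=(g-1)\,b(G).$$
The *nilpotent cone* is $\mathbf\Lambda=\pi^{-1}(0)$. For each topological type, $\mathbf M$ has a moduli space $M$, constructed as a good quotient and projective over $\mathcal A$ [Sc, §2.8]. In particular $\pi$ is a closed map on each topological type.

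**Proposition 1.1.** *The map $\pi$ is flat if and only if*
$$\dim\mathbf\Lambda\le(g-1)(\dim\mathfrak g-b(G)).$$
*In that case $\mathbf M$ and all the fibers of $\pi$ are local complete intersections, and $M\to\mathcal A$ is flat.*

*Proof.* Assume the inequality. The locus where the fibers of $\pi$ have local dimension greater than $\dim\mathbf\Lambda$ is closed and stable under scaling of $\varphi$. If it were nonempty, its image would contain $0$, which is absurd. Hence $\mathbf M$ has its expected dimension and is a local complete intersection. As $\mathcal A$ is smooth and the fibers have codimension $\dim\mathcal A$, the map $\pi$ is flat and its fibers are local complete intersections. Flatness passes to $M$, because the invariants of a reductive group form a direct summand.

Conversely, assume that $\pi$ is flat. Then every component of $\mathbf M$ dominates $\mathcal A$. It suffices to show that deformations are unobstructed over a general point of $\mathcal A$, since $\mathbf M$ and the fibers then have the expected dimensions.

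A point of $\mathcal A$ defines a cameral curve $\tilde X$, the preimage of its graph in the total space of $\mathfrak a\otimes K$. For a general point, $\tilde X$ is smooth by Bertini's theorem. It is connected, as the direct image of $\mathcal O_{\tilde X}$ is the sum of $\mathcal O_X$ and of negative powers of $K$.

By Serre duality, the obstruction space is dual to the space of sections $u$ of $E(\mathfrak m)$ with $[u,\varphi]=0$. At a general point of $X$, the centralizer of $\varphi$ in $\mathfrak m$ is a Cartan subspace. So $u$ defines a $W_{\mathfrak a}$-equivariant rational map from $\tilde X$ to $\mathfrak a$. The invariants of $u$ are constant, hence this map has finite image. It is therefore constant with $W_{\mathfrak a}$-invariant value, and $u=0$. ∎

## 2. The dimension of the nilpotent cone

### 2.1. The setting

For a rational cocharacter $\gamma$ of $H$, subscripts will denote eigenvalues of $\gamma$, as in $\mathfrak h_{<0}$ or $\mathfrak m_1$.

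**Definition 2.1.** A *graded triple* is a rational cocharacter $\gamma$ of $H$, together with an $\mathfrak{sl}_2$-triple $(e,h,f)\in\mathfrak m_1\times\mathfrak h_0\times\mathfrak m_{-1}$. Its *cost* is
$$c=\operatorname{tr}(1+h\mid\mathfrak h_{<0})+\operatorname{tr}(1-h\mid\mathfrak m_{<1}).\tag{2.2}$$
We write $\mathfrak z$ for the centralizer of $(e,h,f)$ in $\mathfrak h$, and $c(G)$ for the least cost of a graded triple.

Costs are nonnegative integers, by Lemma 3.2 below.

**Theorem 2.3.** *We have*
$$\dim\mathbf\Lambda\le(g-1)(\dim\mathfrak g-c(G)).$$
*Conversely, every graded triple of cost $c$ gives*
$$\dim\mathbf\Lambda\ge(g-1)(\dim\mathfrak g-c)-\dim\mathfrak z_{<0}.$$

Let $\mathbf F_\gamma$ be the stack of $P_\gamma$-bundles $E$ equipped with a section $\varphi$ of $E(\mathfrak m_{\ge1})\otimes K$. It maps representably to the stack of all $G$-Higgs bundles, and its image consists of nilpotent ones. Its deformation complex is
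$$C=\big[E(\mathfrak h_{\ge0})\longrightarrow E(\mathfrak m_{\ge1})\otimes K\big].$$
Consider the character $\chi_\gamma=\operatorname{tr}(-\mid\mathfrak m_{\ge1})-\operatorname{tr}(-\mid\mathfrak h_{\ge0})$. By Riemann–Roch, the local dimension of $\mathbf F_\gamma$ is at least
$$(g-1)(\dim\mathfrak h_{\ge0}+\dim\mathfrak m_{\ge1})+\deg E(\chi_\gamma),\tag{2.4}$$
with equality where $\mathbb H^2(C)=0$. For a graded triple, $h$ is traceless on $\mathfrak h$ and on $\mathfrak m$, so
$$\dim\mathfrak h_{\ge0}+\dim\mathfrak m_{\ge1}-\chi_\gamma(h)=\dim\mathfrak g-c.\tag{2.5}$$

### 2.2. Optimal filtrations

Fix $(E,\varphi)\in\mathbf\Lambda$. A filtration $\gamma$ of $E$ is *admissible* if $\varphi$ lies in $E(\mathfrak m_{\ge1})\otimes K$. Such filtrations exist, by the Jacobson–Morozov theorem over $\mathbb C(X)$. Their degrees are nonpositive by semistability.

**Lemma 2.6.** *There is an admissible filtration of maximal degree, and of minimal norm among those of maximal degree.*

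*Proof.* Every filtration is given by a Borel reduction $\sigma$ and a dominant rational cocharacter. For fixed $\sigma$, the admissible cocharacters are the rational points of a closed rational polyhedron $\Pi_\sigma$. It is defined by dominance and by the inequalities $\lambda(\gamma)\ge1$, where $\lambda$ runs over the weights occurring in $\varphi$ in a generic trivialization of $\sigma$. Only finitely many polyhedra arise.

For dominant $\gamma$, the character $\kappa(\gamma,-)$ is the sum of a rational character of $H$ and of a nonnegative combination of the fundamental weights $\omega_i$. The numbers $\deg E_\sigma(\omega_i)$ have bounded denominators. They are bounded above, because fixed multiples of them are degrees of line subbundles of fixed vector bundles. By Dickson's lemma, among the reductions with a given polyhedron there are finitely many whose vectors $(\deg E_\sigma(\omega_i))_i$ dominate all the others.

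We may therefore restrict to finitely many reductions. For each of them the degree is a rational linear function, bounded above on $\Pi_\sigma$. It is maximal on a closed rational face, where the norm attains its minimum at a rational point. ∎

Fix such a filtration $\gamma$. Let $H_0$ be its centralizer, $E_0$ the graded bundle, and $\varphi_0$ the section of $E_0(\mathfrak m_1)\otimes K$ induced by $\varphi$. A filtration $s$ of $E_0$ is *invariant* if $\varphi_0$ lies in $E_0(\mathfrak m_1^{s\ge0})\otimes K$. In that case $\gamma+\varepsilon s$ is admissible for small $\varepsilon>0$. Our choice of $\gamma$ thus gives, for every invariant $s$,
$$\deg s\le0,\qquad\text{and}\qquad \deg s=0\ \Rightarrow\ \kappa(\gamma,s)\ge0.\tag{2.7}$$

The next statement is analogous to the smoothness theorem for holomorphic chains in [AGS].

**Proposition 2.8.** *For this filtration, $\mathbb H^2(C)=0$.*

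*Proof.* The complex $C$ is filtered by the complexes $E_0(\mathfrak h_w)\to E_0(\mathfrak m_{w+1})\otimes K$ with $w\ge0$. If $\mathbb H^2(C)\neq0$, Serre duality provides a nonzero section $u$ of $E_0(\mathfrak m_{-a})$, for some $a\ge1$, such that $[u,\varphi_0]=0$.

Over $\mathbb C(X)$, complete $u$ to a triple $(u,s,v)$ with $s\in\mathfrak h_0$ and $v\in\mathfrak m_a$. The filtration $s$ is invariant, since the centralizer of $u$ lies in $\mathfrak g^{s\ge0}$. For $j>0$, the morphism
$$(\operatorname{ad}u)^j\colon\operatorname{gr}_{-j}E_0(\mathfrak g)\longrightarrow\operatorname{gr}_jE_0(\mathfrak g)$$
is generically bijective, so $\deg s\ge0$. On the other hand,
$$\kappa(\gamma,s)=\kappa([\gamma,u],v)=-a\,\kappa(u,v)=-\tfrac a2|s|^2<0.$$
This contradicts (2.7). ∎

**Proposition 2.9.** *For every rational character $\chi$ of $H_0$, there is an $\mathfrak{sl}_2$-triple $(e,h,f)\in\mathfrak m_1\times\mathfrak h_0\times\mathfrak m_{-1}$ such that*
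$$\deg E_0(\chi)\le-(g-1)\chi(h).$$

*Proof.* Choose an invariant filtration $s$ maximizing $\chi(s)-\frac12|s|^2$. It exists because the dominant cocharacters underlying invariant filtrations form a finite union of rational polyhedral cones.

Let $L$ be the centralizer of $s$ in $H_0$ and $E_L$ the graded bundle. Put $U=\mathfrak m_1^{s=0}$, and let $\psi$ be the section of $E_L(U)\otimes K$ induced by $\varphi_0$. Consider the rational character $\chi'=\chi-\kappa(s,-)$ of $L$. Comparing $s$ with $s+\varepsilon t$, we get $\chi'(t)\le0$ for every filtration $t$ of $E_L$ such that $\psi$ lies in $E_L(U^{t\ge0})\otimes K$.

We now use the Hilbert–Mumford criterion in Kempf's form [Ke]. Over a perfect field, if the orbit closure of a rational point of a representation meets a closed invariant subvariety defined over that field, then some cocharacter defined over the field takes the point to that subvariety in the limit.

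Apply this over $\mathbb C(X)$ to the point $(\psi,1)$ and the subspace $U\oplus0$ of $U\oplus\mathbb C$, where $L$ acts on $\mathbb C$ by a positive multiple of $\chi'$. The orbit closure misses $U\oplus 0$, so an invariant function separates them. Expanding this function in the last coordinate, we find $N>0$ and a homogeneous polynomial $F\in\mathbb C[U]$, of some degree $d$, with
$$F(\psi)\ne0,\qquad F(lu)=\chi'(l)^{-N}F(u).$$
Thus $F(\psi)$ is a nonzero section of $E_L(-N\chi')\otimes K^d$, and
$$N\deg E_L(\chi')\le 2d(g-1).$$

Pick $e\in U$ with $F(e)\neq0$, and complete it to a triple in $\mathfrak m_1\times\mathfrak h_0\times\mathfrak m_{-1}$ commuting with $s$. From $[h,e]=2e$ we get $2d=-N\chi'(h)$. Moreover $\kappa(s,h)=\kappa([s,e],f)=0$, so $\chi'(h)=\chi(h)$. By (2.7),
$$\deg E_0(\chi)=\deg E_L(\chi')+\deg s\le-(g-1)\chi(h).\qquad∎$$

### 2.3. Proof of Theorem 2.3

Apply Proposition 2.9 to $\chi_\gamma$, and combine it with Proposition 2.8, (2.4) and (2.5). Every point of $\mathbf\Lambda$ is then the image of a smooth point of some $\mathbf F_\gamma$ at which the dimension is at most $(g-1)(\dim\mathfrak g-c(G))$. So $\mathbf\Lambda$ is covered by the images of countably many representable maps from finite type stacks of at most this dimension. This proves the upper bound.

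Now take a graded triple. Choose a square root of $K$, let $E$ be the bundle induced from $K^{-1/2}$ by the cocharacter $h$, and put $\varphi=e$. The Higgs vector bundle $(E(\mathfrak g),\operatorname{ad}e)$ is a sum of symmetric powers of the uniformizing Higgs bundle $K^{1/2}\oplus K^{-1/2}$. It is semistable of degree zero, hence $(E,\varphi)$ is semistable.

As $h$ commutes with $\gamma$, this pair is a point of $\mathbf F_\gamma$, and a neighborhood of this point maps into $\mathbf\Lambda$. By (2.4) and (2.5), the local dimension there is at least $(g-1)(\dim\mathfrak g-c)$. The tangent space to the fiber of this map is the kernel of $\operatorname{ad}e$ on $H^0(X,E(\mathfrak h_{<0}))$, namely
$$\bigoplus_{j\ge0}\ (\mathfrak h_{<0}\cap\ker\operatorname{ad}e)^{h=j}\otimes H^0(X,K^{-j/2})=\mathfrak z_{<0}.$$
The lower bound follows. ∎

**Example 2.10.** For $SL_2(\mathbb R)$, a nonzero triple costs $3$, while the zero triple with $\gamma$ large costs $1$. Hence $\dim\mathbf\Lambda=2g-2$, whereas the general fiber is finite.

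## 3. The flat cases

This section and the next are devoted to the following classification.

**Theorem 3.1.** *Let $G$ be simple and noncompact, and let $g\ge2$. The map $\pi\colon\mathbf M\to\mathcal A$ is flat if and only if $G$ is locally isomorphic to one of the following groups:*

1. *a complex group, or $SU^*(2n)$;*
2. *$SO(n,1)$ with $n\ge3$, $F_{4(-20)}$ or $E_{6(-26)}$;*
3. *$Sp(p,q)$;*
4. *$SU(p,q)$ with $p\ge 1$ and $q\ge5p-2$.*

By Proposition 1.1 and Theorem 2.3, flatness follows from the inequality $c(G)\ge b(G)$. We prove it here for the groups in the list.

### 3.1. Strings

Fix a graded triple. The element $\tau=\gamma-h/2$ commutes with $e$, $h$ and $f$. We may thus decompose $\mathfrak g$ into *strings*: these are $\theta$-stable irreducible $\mathfrak{sl}_2$-submodules on which $\tau$ acts by a scalar, called the *center*. The weight vectors of a string lie alternately in $\mathfrak h$ and $\mathfrak m$. Formula (2.2) is additive over strings.

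**Lemma 3.2.** *The cost of a string of dimension $n$ and center $t$ is the sum of the following two terms:*

- *$n$, if its highest vector is in $\mathfrak h$ and $t<-\frac{n-1}2$;*
- *$n$, if its lowest vector is in $\mathfrak m$ and $t<\frac{n+1}2$.*

*Proof.* Let $v\in\mathfrak h$ have weights $(w,j)$ for $(\gamma,h)$. If $[e,v]\ne0$, this vector lies in $\mathfrak m$ and has weights $(w+1,j+2)$. The two vectors are counted in (2.2) under the same condition $w<0$, and their contributions $1+j$ and $-1-j$ cancel. Only the two stated terms remain. ∎

In particular every string has nonnegative cost. We will use two more consequences.

**(a)** A string of odd dimension $n$ with ends in $\mathfrak m$, taken together with its dual, costs at least $n$.

**(b)** Put $\rho_n(t)=n\,\mathbf 1_{t<-(n-1)/2}+n\,\mathbf 1_{t<(n+1)/2}$. Then $\rho_n(t)+\rho_n(t')\ge2n$ whenever $t+t'\le0$.

**Proposition 3.3.** *We have $c(G)\ge b(G)$ for complex groups, $SU^*(2n)$, $SO(n,1)$ with $n\ge5$, $F_{4(-20)}$ and $E_{6(-26)}$.*

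*Proof.* Suppose that $\mathfrak g$ contains a direct sum $\mathfrak k\oplus\theta\mathfrak k$, where $\mathfrak k$ is a self-dual module for the triple and $\tau$. An irreducible summand of $\mathfrak k$ of dimension $n$ and center $t$ yields two strings of opposite parities, of total cost $\rho_n(t)$. By (b), we get $c\ge\dim\mathfrak k$. For a complex group, we take for $\mathfrak k$ one of the two factors of $\mathfrak g$, of dimension $b(G)$.

For $SU^*(2n)$ we have $\mathfrak g=\mathfrak{sl}(V)$, $\mathfrak h=\mathfrak{sp}(V)$ and $b(G)=n^2-1$. The operators $e$ and $f$ are self-adjoint. On an irreducible $\mathfrak{sl}_2$-module, the form for which $e$ and $f$ are self-adjoint is symmetric, so the multiplicity spaces in $V$ are symplectic. Hence $V=A\oplus A^*$, with two Lagrangian subspaces stable under the triple and $\tau$. We take $\mathfrak k=\mathfrak{sl}(A)$.

In real rank one, $b(G)=3$. If $e\ne0$, the string spanned by the triple costs $3$. If $e=0$, then $c\ge\dim\mathfrak m_{\le0}\ge\frac12\dim\mathfrak m$, which suffices when $\dim\mathfrak m\ge5$.

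For $E_{6(-26)}$ we have $b(G)=8$ and $\dim\mathfrak m=26$, so the case $e=0$ is settled in the same way. There are two nonzero nilpotent orbits in $\mathfrak m$ [CM, Chapter 9]. Write $\mathfrak m^f$ for the centralizer of $f$ in $\mathfrak m$.

If $e$ is regular, the slice $e+\mathfrak m^f$ maps isomorphically onto $\mathfrak m/\!/H$ [KR]. So $\tau$ vanishes on $\mathfrak m^f$, and the two corresponding strings cost $3+5$.

Otherwise $e$ is a weight vector for a short root of $F_4$, and $\mathfrak z=\mathfrak{so}_7$. The $(-1)$-eigenspace of $h$ in $\mathfrak m$ lies in $\mathfrak m^f$ and is the spin representation of $\mathfrak z$. At least four of the eight corresponding strings have center $\le0$, and each of these costs at least $2$. ∎

The group $SO(3,1)$ is locally complex. The group $SO(4,1)$ is locally isomorphic to $Sp(1,1)$, which is treated next.

### 3.2. The groups $Sp(p,q)$

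**Proposition 3.4.** *For $G=Sp(p,q)$ with $p\le q$, we have $c(G)\ge b(G)=2p^2+p$.*

*Proof.* Here $\mathfrak g=S^2(V\oplus W)$ and $\mathfrak m=V\otimes W$, with $V$ and $W$ symplectic of dimensions $2p$ and $2q$. The space $V\oplus W$ also splits into strings, whose weight vectors lie alternately in $V$ and $W$.

These strings come in dual pairs $a\oplus a^*$. Indeed, in odd dimension the multiplicity spaces of strings with ends in $V$, or with ends in $W$, are symplectic. In even dimension, the two kinds of strings are dual to each other.

Choose in each pair a string $a$ with center $t_a\le0$, and put $m_a=\lfloor\frac12\dim a\rfloor$. Let $x$ and $y$ be the numbers of chosen odd strings with ends in $V$ and in $W$ respectively. With $m=\sum m_a$, we have $p=m+x$ and $q=m+y$, so $y\ge x$.

The summand $a\otimes a^*$ of $\mathfrak g$ has center $0$, and its highest vectors are the powers of $e$. It costs $3+7+\dots+(4m_a-1)=2m_a^2+m_a$. If $a$ is odd, then $S^2a$ contains a one-dimensional string in $\mathfrak h$, which costs $1$ unless $t_a=0$.

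Let $a,a'$ be two chosen strings, of dimensions $k,l$, and let $c_{aa'}$ be the cost of $(a\oplus a^*)\otimes(a'\oplus a'^*)$. Each of the four tensor products is a sum of strings of dimensions $k+l-1,k+l-3,\dots,|k-l|+1$. Their highest vectors lie alternately in $\mathfrak h$ and $\mathfrak m$. There are four cases.

*Both strings are even.* Each dimension occurs with ends in $\mathfrak m$ in exactly one of $a\otimes a'$ and $a\otimes a'^*$. By (a), $c_{aa'}\ge kl=4m_am_{a'}$.

*Both are odd, with ends in the same space.* In each product, the strings with ends in $\mathfrak m$ have total dimension $\frac12(kl-\max(k,l))$. By (a), $c_{aa'}\ge kl-\max(k,l)\ge4m_am_{a'}$.

*Both are odd, with ends in different spaces.* The longest string of each product has its ends in $\mathfrak m$. Let $t$ be the center of the product. A string of dimension $n$ with ends in $\mathfrak h$, together with its dual, costs $n$ unless $|t|\le\frac{n-1}2$. In that event the string of dimension $n+2$ and its dual cost $2(n+2)$, which exceeds the bound (a) by more than $n$. Hence
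$$c_{aa'}\ge2kl\ge4m_am_{a'}+4m_a+4m_{a'}+2.$$
The first inequality is strict if $t_a=t_{a'}=0$, since then $c_{aa'}=2kl+2\max(k,l)$.

*The string $a$ is even and $a'$ is odd.* The strings of $a\otimes a'$ with highest vector in $\mathfrak h$ have their lowest vector in $\mathfrak m$. Their total dimension is $\frac12k(l\pm1)$, with the sign $+$ when the ends of $a'$ lie in the same space as the highest vector of $a$. The same holds for $a\otimes a'^*$, and the two centers add up to $2t_a\le0$. By (b), $c_{aa'}\ge k(l\pm1)$. This is $4m_am_{a'}+4m_a$ or $4m_am_{a'}$. For a given $a$, the first value occurs for at least $x$ strings $a'$.

Finally, match each chosen odd string with ends in $V$ to a distinct one with ends in $W$. Each matched pair costs one more unit. It comes from the strict inequality if both centers vanish, and from a symmetric square otherwise. Altogether,
$$c\ge(2m^2+m)+4xm+2xy+x\ge2p^2+p.\qquad∎$$

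### 3.3. The groups $SU(p,q)$

Let $p\le q$, so that $b(G)=2p^2+p$. We may compute costs in $\mathfrak{gl}(V\oplus W)$, with $\dim V=p$ and $\dim W=q$, because the scalars cost nothing. We decompose $V\oplus W$ into strings as before.

Identify a space graded by $(\gamma,h)$ with its character, and write $[w,j]$ for a line of weights $(w,j)$. Put $z=[1,2]$, and let $\ell$ be the linear form given by $\ell[w,j]=(1+j)\mathbf 1_{w<0}$. Then $c=\ell(\mathfrak h-z^{-1}\mathfrak m)$. Since $\mathfrak h=V^*V+W^*W$ and $\mathfrak m=V^*W+W^*V$, we obtain
$$c=c_V+T,\qquad c_V=\ell\big((1-z^{-2})V^*V\big),\qquad T=\ell\big((W-zV)^*(W-z^{-1}V)\big).\tag{3.5}$$

**Lemma 3.6.** *We have $c_V\ge2p^2+p$. Equality holds if the $\gamma$-weights of $V$ are distinct even integers.*

*Proof.* Put $N=V^*V$. As $N$ is self-dual,
$$c_V=\operatorname{tr}(1+h\mid N_{<0})+\operatorname{tr}(3-h\mid N_{<2})=2p^2+\dim N_0+\operatorname{tr}(3-h\mid N_{(0,2)}).$$
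This gives the case of equality. Since $\dim N_0\ge p$, it remains to see that the last term is nonnegative. Twice this term is
$$\operatorname{tr}(3+h\mid N_{(-2,0)})+\operatorname{tr}(3-h\mid N_{(0,2)}).$$

The character $V$ is a sum of geometric progressions of ratio $z^2$, whose mean $h$-weights lie in $[-1,1]$. By the Clebsch–Gordan rule, $N$ is a sum of such progressions with mean $h$-weights in $[-2,2]$.

A progression with $\gamma$-weights in both intervals contributes $(3+j)+(3-j-4)=2$. If it meets only $(0,2)$, it does so in its first term, whose $h$-weight is at most $2$. If it meets only $(-2,0)$, it does so in its last term, whose $h$-weight is at least $-2$. All contributions are thus nonnegative. ∎

The two factors of $T$ telescope along strings. In $W-zV$, a string of dimension $k$ leaves:

- a term of sign $+$ and $h$-weight $1-k$, if its lowest vector is in $W$;
- a term of sign $-$ and $h$-weight $k+1$, if its highest vector is in $V$.

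In $W-z^{-1}V$, a string of dimension $l$ leaves:

- a term of sign $+$ and $h$-weight $l-1$, if its highest vector is in $W$;
- a term of sign $-$ and $h$-weight $-l-1$, if its lowest vector is in $V$.

So $T$ is a sum over the pairs formed by a term $x$ of $W-zV$ and a term $y$ of $W-z^{-1}V$ with $\gamma(y)<\gamma(x)$. Their contributions are as follows.
$$\begin{array}{c|cc} & y\text{ of sign }+& y\text{ of sign }-\\\hline x\text{ of sign }+&k+l-1&l-k+1\\ x\text{ of sign }-&k-l+1&-(k+l+1)\end{array}\tag{3.7}$$

**Proposition 3.8.** *If $q\ge5p-2$, then $T\ge0$. Hence $c(G)\ge b(G)$.*

*Proof.* Call a string *idle* if it is a line in $W$, and *active* otherwise. For an active string $a$, put $p_a=\dim(a\cap V)\ge1$ and $\lambda_a=5p_a-\dim(a\cap W)\ge3$. By hypothesis, the number $Z$ of idle strings satisfies
$$Z\ge\sum_{a\text{ active}}\lambda_a-2\ge1.$$
Call *loss* the absolute value of a negative contribution in (3.7). Losses involve only active strings.

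We claim that the losses involving a fixed term $y$, coming from an active string of dimension $l$, add up to at most $Zl$.

If $y$ has sign $+$, each active string $a$ causes a loss of at most $l\le(\lambda_a-2)l$, and the claim follows. If $y$ has sign $-$, we read the following bounds from (3.7).

| lowest and highest vectors of $a$ | $\lambda_a$ | loss at most |
|---|---|---|
| $W,\ W$ | $4p_a-1$ | $2p_a-1$ |
| $W,\ V$ | $4p_a$ | $\max(4p_a,\ 2p_a+l+1)$ |
| $V,\ W$ | $4p_a$ | $0$ |
| $V,\ V$ | $4p_a+1$ | $2p_a+l$ |

The loss is always at most $\lambda_al$, and it is at most $(\lambda_a-2)l$ in the last two rows. The string of $y$ belongs to one of these two rows, which proves the claim. By the symmetry of (3.7), the losses involving a fixed term $x$, coming from a string of dimension $k$, add up to at most $Zk$.

An idle string of $\gamma$-weight $w$, paired with the terms of the active strings, contributes
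$$R(w)=\sum_{\gamma(y)<w}l+\sum_{\gamma(x)>w}k.$$
Every pair with $\gamma(y)<\gamma(x)$ satisfies $\gamma(y)<w$ or $\gamma(x)>w$. By the claim, the total loss is at most $Z\,R(w)$. Averaging over the $Z$ idle strings, we see that their contributions add up to at least the total loss. ∎

## 4. The remaining groups

By Proposition 1.1 and Theorem 2.3, the following statement completes the proof of Theorem 3.1.

**Proposition 4.1.** *Every noncompact simple group outside the list of Theorem 3.1 has a graded triple with $\mathfrak z_{<0}=0$ and $c<b(G)$.*

*Proof.* By Cartan's classification, the five cases below cover all these groups up to local isomorphism. Recall that $SO^*(6)$ is locally isomorphic to $SU(1,3)$, which is in the list.

*Split groups and $E_{6(2)}$.* Take $\gamma=0$ and the zero triple, of cost $\dim\mathfrak m$. For a split group, $b(G)=\dim\mathfrak g$. For $E_{6(2)}$, we have $\dim\mathfrak m=40$ and $b(G)=52$.

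*The groups $SU(p,q)$ with $p\le q<5p-2$.* Take the following strings, with $\gamma$-weights given up to a common shift:

- a line in $V$, of weight $0$;
- a string of dimension $2p-2$ with lowest vector in $W$, of weights $1,\dots,2p-2$ (omitted if $p=1$);
- $q-p+1$ lines in $W$, of weight $2p-1$.

Strings of different kinds are not isomorphic, so $\mathfrak z$ commutes with $\gamma$. Lemma 3.6 gives $c_V=b(G)$. In (3.7), only the term $y$ of the first line contributes, and
$$T=-3-4(p-1)+(q-p+1)=q-5p+2<0.$$

*The groups $SO(p,q)$ with $2\le p<q$.* Here $\mathfrak g=\Lambda^2(V\oplus W)$ and $b(G)=2p^2+p$. Take
$$V\oplus W=a\oplus a^*\oplus a_0\oplus\mathbb C^{q-p-1}.$$
The string $a$ has dimension $2$, highest vector in $W$, and a large positive center. The string $a_0$ is self-dual of dimension $2p-3$, with ends in $W$. The last summand is a trivial module in $W$, of center $0$.

By Lemma 3.2, the only summands with a cost are the following.

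| summand | cost |
|---|---|
| $a\otimes a^*$ | $3$ |
| $\Lambda^2a^*$ | $1$ |
| $a^*\otimes a_0$ | $4p-8$ |
| $\Lambda^2a_0$ | $2(p-2)^2+(p-2)$ |

So $c=2p^2-3p+2<b(G)$. All the one-dimensional strings in $\mathfrak h$ have center $0$, hence $\mathfrak z_{<0}=0$.

*The groups $SO^*(2n)$ with $n\ge4$, $E_{6(-14)}$ and $E_{7(-25)}$.* These are Hermitian. Let $\zeta$ be the central element of $\mathfrak h$ acting by $\pm1$ on $\mathfrak m^\pm$. Take a root vector $e\in\mathfrak m^-$, its coroot $h$, and $\gamma=2h+3\zeta$. Then $\gamma$ commutes with $\mathfrak z$.

The eigenvalues of $h$ are $0,\pm1$ on $\mathfrak h$, and $0,1,2$ on $\mathfrak m^-$, the last with multiplicity one. Let $n_0$ be the multiplicity of $0$ on $\mathfrak m^-$. Formula (2.2) gives $c=3+n_0$, and we conclude from the following values.

| group | $n_0$ | $b(G)$ |
|---|---|---|
| $SO^*(2n)$ | $\binom{n-2}2$ | at least $\binom n2$ |
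| $E_{6(-14)}$ | $5$ | $10$ |
| $E_{7(-25)}$ | $10$ | $21$ |

*The groups $E_{7(-5)}$ and $E_{8(-24)}$.* In both cases $b(G)=52$. The algebra $\mathfrak g$ is graded by the root system of a subalgebra of type $G_2$. Long roots have multiplicity $1$, and short roots have multiplicity $N=15$ and $N=27$ respectively.

In suitable coordinates, the nonzero weights of $\mathfrak h$ are $\pm2u$ (long) and $\pm2v$ (short). The weights of $\mathfrak m$ are $\pm u\pm3v$ (long) and $\pm u\pm v$ (short). Take $e$ of weight $u+3v$, so that $u(h)=v(h)=\frac12$. Define $\gamma$ by $u(\gamma)=-2$ and $v(\gamma)=1$. The centralizer of $h$ in $\mathfrak h$ commutes with $\gamma$, so $\mathfrak z_{<0}=0$.

The weights with a nonzero contribution to (2.2) are $2u$, $u-v$, $u-3v$ and $-u-3v$. They contribute $2$, $N$, $2$ and $3$. Hence $c=N+7<52$. ∎
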